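\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\newcommand{\seq}{\mathcal{S}}
\newcommand{\del}{\mathcal{D}}
\newcommand{\alive}{\mathcal{R}}

\title{The Sync Heap Without Soft Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berendsohn, Gorbachev, and Kozma recently showed that a comparison-based heap
can process $n$ operations in $\Oh(n+d\log k)$ time, if its $d$ deletions of the
minimum report nothing and the user inspects the heap $k$ times. Their proof
relies on two substantial data structures, the soft heap and the selectable heap.

We give a short proof that needs neither. The central task is to find, in linear
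time, the elements that survive a given sequence of insertions and deletions. We
solve it in the manner of median-of-medians selection: sort groups of constant
size, recurse on samples, prune, and recurse on what is left. An ordinary
tournament tree then yields the online result. The algorithms are deterministic,
attain the original time bounds, and use no outside result, not even linear-time
selection.
\end{abstract}

\section{Introduction}

A heap that reports each minimum it deletes can be used to sort, so it must spend
logarithmic time on some of its operations. Berendsohn, Gorbachev, and
Kozma~\cite{BGK} discovered that this cost can be avoided when deletions are
\emph{silent}: the price of a deletion is then logarithmic only in the number of
times the user looks at the heap. In this paper we give an elementary,
self-contained proof of their result.

As in~\cite{BGK}, keys are distinct (ties can be broken by insertion time), a
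comparison takes constant time, and $\log x$ means $\log_2\max\{2,x\}$. A
\alg{delete-min} on an empty heap is allowed and has no effect; it is called
\emph{unsuccessful}.

\paragraph{Warmup: heap evaluation.}
Most of the difficulty is already present when the heap is inspected once, at the
very end. This offline task is called \emph{heap evaluation}.

\begin{theorem}[Heap evaluation~\cite{BGK}]\label{thm:eval}
Given a sequence $\seq$ of \alg{insert} and \alg{delete-min} operations, the set
of elements left in an initially empty heap after executing $\seq$ can be found
deterministically, using only comparisons on keys, in $\Oh(|\seq|)$ time.
\end{theorem}

If all insertions come first, this is the selection problem. The authors
of~\cite{BGK} remark that selection algorithms do not appear to extend to
interleaved operations, and they use Chazelle's soft heap~\cite{Chazelle} instead.
When deletions are few, they run a soft min-heap over the sequence. When deletions
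are many, they design a second, time-reversed algorithm and run it with a soft
max-heap.

We show that the median-of-medians approach~\cite{BFPRT} does extend. We rearrange
the sequence into \emph{rounds}, each of which inserts a group of constant size and
then performs some deletions. We then make a copy at one quarter of the scale,
keeping every fourth element of each sorted group and a quarter of the deletions.
With one choice of rounding, everything that survives in the copy survives in the
original. With the other, everything deleted in the copy is deleted in the
original. Together, the two copies settle all but $11$ elements per round on
average. The analysis only tracks the number of heap elements below a threshold.
There is no key corruption, no time reversal, and no case distinction on the
number of deletions.

\paragraph{The sync heap.}
The online problem has two \emph{modifications}, \alg{insert} and silent
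\alg{delete-min}, and two \emph{observations}. The observation \alg{find-min}
returns the current minimum. The observation \alg{reveal-deletions} lists, in any
order, the elements deleted since its previous call (or since the start).

\begin{theorem}[Sync heap~\cite{BGK}]\label{thm:sync}
A deterministic comparison-based data structure can process any online sequence
of $n$ such operations, of which $d$ are deletions and $k$ are observations, in
$\Oh(n+d\log k)$ time.
\end{theorem}

In \S\,\ref{sec:sync} we also prove the two sharper forms given in~\cite{BGK}: the
amortized bounds for individual operations, and the entropy bound. The original
proof uses the selectable heap of Sandlund and Zhang~\cite{SZ}, which combines
Fibonacci heaps with selection in heap-ordered trees, the latter again implemented
with soft heaps~\cite{KKZZ}. We replace it by a level-by-level search in a
tournament tree.

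\paragraph{Application.}
In~\cite[\S\,2.1]{BGK}, maximum-profit unit-time scheduling is reduced to heap
evaluation in linear time. That problem can therefore also be solved in linear
time without soft heaps. As reported in~\cite{BGK}, G\"orgens~\cite{Gorgens}
independently found a linear-time scheduling algorithm based on ideas similar to
theirs.

\paragraph{Further related work.}
Several ingredients below come from~\cite{BGK}: the threshold counters, which are
used there to analyze the soft heap; the rearrangement in Lemma~\ref{lem:normal};
the pruning rules in Lemma~\ref{lem:prune}; and the buffering scheme and final
summation in \S\,\ref{sec:sync}. We prove all of them here, and the counters give
shorter proofs of the two lemmas. Our main new steps are to apply the rearrangement
to blocks of constant size, and to sample the resulting rounds
(Lemma~\ref{lem:sample}).

Sampling from sorted groups goes back to Blum et al.~\cite{BFPRT}, and is also
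used by Frederickson and Johnson~\cite{FJ} for selection in sorted columns.
Bounding a greedy solution by the solution of a coarser instance is the idea behind
Hochbaum's proximity-scaling method~\cite{Hochbaum}. Tournament trees are
classical~\cite[\S\,5.2.3]{Knuth}, and we claim no novelty for the way we search
them. Soft heaps themselves have been simplified~\cite{KTZ,Brodal}, but we know of
no earlier proof of Theorem~\ref{thm:eval} that avoids them.

\section{Heap Evaluation}\label{sec:eval}

This section proves Theorem~\ref{thm:eval}. We identify elements with their keys.
When $\seq$ is executed on an empty heap, each inserted element either
\emph{survives} or is deleted. Let $\alive(\seq)$ be the set of survivors and
$\del(\seq)$ the set of deleted elements.

For a threshold $a$, the \emph{$a$-counter} of a heap is the number of its
elements that are at most $a$. The counters for all $a$ together determine the
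contents of the heap. Each counter evolves on its own: \alg{insert}$(x)$ adds one
to it if $x\le a$, and \alg{delete-min} changes its value $N$ to $\max\{N-1,0\}$.

\paragraph{Rearranging and pruning.}
We first show that the deletions of any sequence can be made consecutive.

\begin{lemma}[Normal form]\label{lem:normal}
Let $\seq$ contain $\delta$ \alg{delete-min} operations. From any initial heap,
$\seq$ leads to the same final heap as the sequence
\[
  \text{insert all of }\del(\seq);\qquad
  \alg{delete-min}\ \delta\text{ times};\qquad
  \text{insert all of }\alive(\seq).
\]
\end{lemma}

\begin{proof}
Fix $a$. Suppose that $\seq$ inserts $p$ elements that are at most $a$, of which
$r$ lie in $\alive(\seq)$. Then $\seq$ takes the $a$-counter from $N$ to
$\max\{N+p-\delta,\,r\}$, by induction on $|\seq|$. Indeed, this holds for the empty
sequence; appending an insertion of an element $x\le a$ increments both $p$ and
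$r$; and appending a deletion increments $\delta$ and changes $r$ to
$\max\{r-1,0\}$. The displayed sequence takes the counter from $N$ to
$\max\{N+(p-r)-\delta,\,0\}+r$, which is the same value.
\end{proof}

Next, elements whose fate is known can be removed from the input.

\begin{lemma}[Pruning]\label{lem:prune}
Suppose we are given $\seq$ and sets $Y\subseteq\alive(\seq)$ and
$Z\subseteq\del(\seq)$, and that $u$ inserted elements lie outside $Y\cup Z$. In
$\Oh(|\seq|)$ time we can construct a sequence $\seq'$ with $|\seq'|\le 2u$ and
$\alive(\seq)=Y\cup\alive(\seq')$.
\end{lemma}

\begin{proof}
No deletion ever picks an element of $Y$, so dropping the insertions of $Y$ does
not affect the other elements.

For $x\in Z$, drop \alg{insert}$(x)$ and the first deletion $\sigma$ after it. To
see that the survivors do not change, run the old and the new sequence side by
side. For $a\ge x$, the old $a$-counter is larger by one from \alg{insert}$(x)$
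until $\sigma$, and the two $a$-counters agree after $\sigma$. The old run deletes
$x$ at $\sigma$ or later. Right after that deletion its $x$-counter is zero, so in
both runs all counters with $a\le x$ are zero. The two heaps are then equal, and
they remain equal.

Apply this rule to the elements of $Z$ in order of insertion. One scan suffices,
keeping count of the deletions still to be dropped. In a second scan, track the
size of the heap and drop all unsuccessful deletions. This leaves $u$ insertions
and at most $u$ deletions.
\end{proof}

\paragraph{Sampling.}
A \emph{round} $(A,\delta)$ inserts the elements of a set $A$ and then performs
$\delta$ \alg{delete-min} operations. Let $\seq$ consist of rounds
$(A_1,\delta_1),\dots,(A_m,\delta_m)$. Let $A_i^-$ contain the elements of ranks
$4,8,12,\dots$ in $A_i$, counted from the smallest. Let $A_i^+$ be $A_i^-$ together
with the minimum of $A_i$, if $A_i$ is nonempty. Define two sequences of $m$ rounds:
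\begin{equation}\label{eq:samples}
  \seq^- = \bigl(A_i^-,\,\lceil\delta_i/4\rceil\bigr)_{i=1}^m,
  \qquad
  \seq^+ = \bigl(A_i^+,\,\lfloor\delta_i/4\rfloor\bigr)_{i=1}^m.
\end{equation}
Each has at most $|\seq|/4+m$ operations. The rounding makes it harder to survive
in $\seq^-$ and easier to survive in $\seq^+$.

\begin{lemma}[Sampling]\label{lem:sample}
We have $\alive(\seq^-)\subseteq\alive(\seq)$ and
$\del(\seq^+)\subseteq\del(\seq)$. At most $2m$ elements of $\bigcup_i A_i^-$ lie
outside $\alive(\seq^-)\cup\del(\seq^+)$.
\end{lemma}

\begin{proof}
Fix $a$, and let $p_i$ be the number of elements of $A_i$ that are at most $a$. Let
$N_i(a)$ be the $a$-counter after round $i$ of $\seq$. Then $N_0(a)=0$ and
\[
  N_i(a)=\max\{N_{i-1}(a)+e_i,\,0\},\qquad\text{where } e_i=p_i-\delta_i.
\]
The counters $N_i^-(a)$ of $\seq^-$ and $N_i^+(a)$ of $\seq^+$ obey the same
recurrence, with increments
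\[
  e_i^-=\lfloor p_i/4\rfloor-\lceil\delta_i/4\rceil,
  \qquad
  e_i^+=\lfloor p_i/4\rfloor+\min\{p_i,1\}-\lfloor\delta_i/4\rfloor.
\]
Since $4e_i^-\le e_i\le 4e_i^+$ and $e_i^+\le e_i^-+2$, induction on $i$ gives
\begin{equation}\label{eq:sandwich}
  4N_i^-(a)\le N_i(a)\le 4N_i^+(a)
  \qquad\text{and}\qquad
  N_i^+(a)\le N_i^-(a)+2i.
\end{equation}

In each of the three sequences, an element $x$ inserted in round $i$ is deleted if
and only if the $x$-counter is zero after some round $j\ge i$. Indeed, a zero
counter means that $x$ is gone; conversely, deleting $x$ makes the counter zero, and
no insertion follows in that round. The first part of~\eqref{eq:sandwich}, with
$a=x$, thus gives both inclusions.

Every element of $\alive(\seq^-)$ is inserted in $\seq^+$ and is not deleted there,
because $\del(\seq^+)\subseteq\del(\seq)$. Hence
$\alive(\seq^-)\subseteq\alive(\seq^+)$. The elements we have to count lie in
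$\alive(\seq^+)\setminus\alive(\seq^-)$. For $a$ at least as large as every key,
this set has size $N_m^+(a)-N_m^-(a)\le 2m$.
\end{proof}

The elements of $A_i$ are inserted together, so they leave the heap in increasing
order. This lets us extend what we know from the samples to their neighbors. Put
\begin{equation}\label{eq:YZ}
\begin{aligned}
  Y&=\textstyle\bigcup_i\,\{y\in A_i:\ y\ge x\text{ for some }x\in A_i\cap\alive(\seq^-)\},\\
  Z&=\textstyle\bigcup_i\,\{z\in A_i:\ z\le x\text{ for some }x\in A_i\cap\del(\seq^+)\}.
\end{aligned}
\end{equation}
Then $Y\subseteq\alive(\seq)$ and $Z\subseteq\del(\seq)$. The elements of $A_i$
outside $Y\cup Z$ have consecutive ranks in $A_i$. If $s_i$ of them belong to
$A_i^-$, there are thus at most $4s_i+3$ of them. Lemma~\ref{lem:sample} gives
$\sum_i s_i\le 2m$, so
\begin{equation}\label{eq:undecided}
  \text{at most $11m$ inserted elements lie outside $Y\cup Z$.}
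\end{equation}

\paragraph{The heap evaluation algorithm.}
Let $n=|\seq|$. If $n\le 800$, simulate $\seq$ directly. Otherwise proceed as
follows.

\begin{enumerate}
\item \emph{Group.} Cut $\seq$ into $\lceil n/100\rceil$ blocks of at most $100$
  consecutive operations. Simulate each block on an empty heap, and replace it by
  its normal form (Lemma~\ref{lem:normal}). This changes neither $|\seq|$ nor
  $\alive(\seq)$. Each block now has a single run of deletions, possibly empty.
  Cutting after these runs splits $\seq$ into $m=\lceil n/100\rceil+1$ rounds
  $(A_i,\delta_i)$, with $|A_i|\le 200$ and $\delta_m=0$. Sort each $A_i$.
\item \emph{Sample.} Form $\seq^-$ and $\seq^+$ as in~\eqref{eq:samples}, and
  evaluate both recursively.
\item \emph{Prune.} Form $Y$ and $Z$ as in~\eqref{eq:YZ}, and let $\seq'$ be the
  sequence from Lemma~\ref{lem:prune}. Evaluate $\seq'$ recursively and return
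  $Y\cup\alive(\seq')$.
\end{enumerate}

Correctness follows from the three lemmas. Blocks and groups have constant size,
and sets can be stored as marks on the elements, so the work outside the recursive
calls is $\Oh(n)$. Since $n>800$, we have $m\le n/100+2\le n/80$. Therefore
$|\seq^\pm|\le n/4+m\le 21n/80$, and $|\seq'|\le 22m\le 22n/80$
by~\eqref{eq:undecided}. The worst-case time on at most $n$ operations satisfies
\[
  T(n)\le 2\,T(21n/80)+T(22n/80)+\Oh(n).
\]
The three sizes sum to $4n/5$, so $T(n)=\Oh(n)$. This proves
Theorem~\ref{thm:eval}.\qed

\section{The Sync Heap}\label{sec:sync}

We prove Theorem~\ref{thm:sync} in the following sharper form, which is also the
one established in~\cite[\S\,3]{BGK}.

\begin{theorem}\label{thm:amortized}
There is a deterministic comparison-based data structure in which \alg{insert},
\alg{find-min}, and \alg{reveal-deletions} take $\Oh(1)$ amortized time, and silent
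\alg{delete-min} takes $\Oh(\log k)$ amortized time, where $k$ counts the
observations made so far.
\end{theorem}

We need a heap that can delete many elements at once. The next lemma is a weak
form of the selectable heap~\cite{SZ}. Its bound refers to the number of insertions
rather than the current size, which is enough for our purpose.

\begin{lemma}[Batch deletion]\label{lem:batch}
There is a deterministic heap with $\Oh(1)$ amortized time for \alg{insert} and
\alg{find-min} that can remove and return its $\ell$ smallest elements in
$\Oh(\ell\log(n/\ell))$ amortized time. Here $n$ is the number of insertions so
far, and $\ell$ is any positive integer not exceeding the size of the heap.
\end{lemma}

\begin{proof}
Keep a complete binary tree with $2^h$ leaves, where initially $h=0$. Leaves are
filled from left to right, one per inserted element. Unused leaves and leaves of
removed elements hold $\infty$, and each inner node holds the minimum of its two
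children. An insertion only appends the element to a waiting list, whose minimum we
maintain. A \alg{find-min} compares that minimum with the root.

A batch deletion first moves the waiting elements into the tree. If $2^h<n$, rebuild
the tree with $h=\lceil\log_2 n\rceil$. The sizes of the rebuilt trees are distinct
powers of two, so all rebuilds together cost $\Oh(n)$. Write the $b$ waiting
elements into the next $b$ leaves, and recompute their ancestors bottom-up. There
are at most $b/2^j+2$ ancestors at height $j$, so this costs $\Oh(b+h)$. Charge the
rebuilds and the $\Oh(b)$ term to the insertions.

Now descend the tree. Let $F_0$ contain the root. Let $F_{j+1}$ consist of the
$\ell$ children of nodes in $F_j$ that have the smallest values, or of all these
children if there are fewer than $\ell$. (Break ties by position.) Finding
$F_{j+1}$ is a selection problem, that is, heap evaluation with all insertions
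first. By Theorem~\ref{thm:eval} it takes $\Oh(|F_j|)$ time.

Call a node \emph{light} if its subtree contains one of the $\ell$ smallest
elements. Each level has at most $\ell$ light nodes, their values are smaller than
all other values on that level, and their parents are light. By induction, $F_j$
contains every light node of depth $j$. In particular, $F_h$ holds exactly the
$\ell$ smallest elements. Return them, overwrite their leaves with $\infty$, and
recompute the nodes of $F_{h-1},\dots,F_0$ in this order. Since $2^h<2n$, the time
for the descent and the repair is
\[
  \Oh\Bigl(\sum_{j=0}^{h}\min\{2^j,\ell\}\Bigr)=\Oh\bigl(\ell\log(n/\ell)\bigr).
\]
This also covers the $\Oh(h)$ term above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amortized}]
Keep a heap $H$ from Lemma~\ref{lem:batch}, a buffer $\seq$ of pending
modifications, and a list $L$ of deleted elements not yet revealed. A modification
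is simply appended to $\seq$. At an observation, let $\delta$ be the number of
deletions in $\seq$, and compute $\del(\seq)$ and $\alive(\seq)$ by
Theorem~\ref{thm:eval}. Insert $\del(\seq)$ into $H$, move the $\min\{\delta,|H|\}$
smallest elements of $H$ to $L$, insert $\alive(\seq)$ into $H$, and clear the
buffer. Then answer a \alg{find-min} by querying $H$, or a \alg{reveal-deletions}
by returning $L$ and starting a new, empty list.

\medskip\noindent\textbf{Correctness.}
By Lemma~\ref{lem:normal}, this update leaves $H$ with the same contents as
executing $\seq$ on it. Both executions insert the same elements, so they also
delete the same set. By induction, $H$ and $L$ are correct whenever an answer is
given.

\medskip\noindent\textbf{Time complexity.}
Consider any prefix of the operations, of length $n$. Let $\ell_i$ be the number of
successful deletions between observations $i-1$ and $i$, where observation $0$ is
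the start. Each modification is evaluated in at most one buffer, and each element
is inserted into $H$ and revealed at most once. The total time is therefore
\begin{equation}\label{eq:entropy}
  \Oh\Bigl(n+\sum_{i:\,\ell_i>0}\ell_i\log(n/\ell_i)\Bigr),
\end{equation}
which is the entropy bound of~\cite{BGK}. Using $\log_2 t\le t$, we get
\[
  \ell_i\log\frac{n}{\ell_i}
  \;\le\; \ell_i\Bigl(1+2\log_2 i+\log_2\frac{n}{i^2\ell_i}\Bigr)
  \;\le\; \ell_i\,(1+2\log_2 i)+\frac{n}{i^2}.
\]
The terms $n/i^2$ sum to $\Oh(n)$. It thus suffices to charge $\Oh(1)$ to every
operation, and a further $\Oh(\log i)$ to each deletion made after exactly $i-1$
observations. This proves Theorem~\ref{thm:amortized}, and summing the charges
gives Theorem~\ref{thm:sync}.
\end{proof}

These bounds are optimal in the comparison model, as shown in~\cite[\S\,3]{BGK} by
a reduction from multiple selection.

\begin{thebibliography}{99}

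\bibitem{BGK}
B.~A. Berendsohn, E.~Gorbachev, and L.~Kozma.
The sync heap: Delete first, ask questions later.
arXiv:2608.07134, 2026.

\bibitem{BFPRT}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{J. Comput. Syst. Sci.}, 7(4):448--461, 1973.

\bibitem{Brodal}
G.~S. Brodal.
Soft sequence heaps.
In \emph{Proc. SOSA}, 2021.

\bibitem{Chazelle}
B.~Chazelle.
The soft heap: An approximate priority queue with optimal error rate.
\emph{J. ACM}, 47(6):1012--1027, 2000.

\bibitem{FJ}
G.~N. Frederickson and D.~B. Johnson.
The complexity of selection and ranking in $X+Y$ and matrices with sorted columns.
\emph{J. Comput. Syst. Sci.}, 24(2):197--208, 1982.

\bibitem{Gorgens}
M.~G\"orgens.
Answer on Computer Science Stack Exchange,
\url{https://cs.stackexchange.com/a/171695}. Cited after~\cite{BGK}.

\bibitem{Hochbaum}
D.~S. Hochbaum.
Lower and upper bounds for the allocation problem and other nonlinear optimization
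problems.
\emph{Math. Oper. Res.}, 19(2):390--409, 1994.

\bibitem{KKZZ}
H.~Kaplan, L.~Kozma, O.~Zamir, and U.~Zwick.
Selection from heaps, row-sorted matrices and $X+Y$ using soft heaps.
In \emph{Proc. SOSA}, 2019. arXiv:1802.07041.

\bibitem{KTZ}
H.~Kaplan, R.~E. Tarjan, and U.~Zwick.
Soft heaps simplified.
\emph{SIAM J. Comput.}, 42(4):1660--1673, 2013.

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, 2nd edition, 1998.

\bibitem{SZ}
B.~Sandlund and L.~Zhang.
Selectable heaps and optimal lazy search trees.
In \emph{Proc. SODA}, 2022. arXiv:2011.11772.

\end{thebibliography}

\end{document}
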